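\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A direct proof of minimum speed selection for a particle system with independent jumps and distributed synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $n$ particles on the real line makes random forward jumps, and also catches up with randomly sampled particles ahead of it. Baryshnikov and Stolyar proved that the steady-state speed $v_n$ of this system increases to an explicit critical speed $v_{**}$ as $n\to\infty$. Their argument rests on the law of large numbers for the leading particle of a branching random walk.

We give a short, self-contained proof. By Jensen's inequality, an average of the particle locations in which the $k$-th particle from the front has weight about $1/k$ has drift at least $v_{**}-o(1)$ \emph{in every state}. No branching process or mean-field limit is needed. The proof covers all jump size distributions with finite mean, including those with $v_{**}=\infty$, and gives an explicit lower bound on $v_n$ for finite $n$.
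\end{abstract}

\section{Introduction}

\subsection{Model, motivation and (informally) the main result}

The following system was introduced by Baryshnikov and Stolyar \cite{BS}. There are $n$ particles on the real line. At rate $\lambda>0$, each particle makes an \emph{independent jump} to the right. The sizes of these jumps are independent copies of a random variable $Z>0$ with $\E Z<\infty$. At rate $\mu>0$, each particle samples one of the others uniformly and, if that one is ahead, makes a \emph{synchronization jump} to its location. We choose the time unit so that $\mu=1$.

In the long run all particles advance at the same speed $v_n$. The main theorem of \cite{BS} (theorem 9 there) states that
$$
v_n \uparrow v_{**}=\inf_{\zeta>0}\frac{1+\lambda\,\E(e^{\zeta Z}-1)}{\zeta}, \qquad n\to\infty.
$$
The ratio on the right is the speed that the linearized mean-field dynamics assigns to a profile decaying as $e^{-\zeta x}$. For this reason the theorem is called a \emph{minimum speed selection principle}. Its difficult half is $\lim_n v_n\ge v_{**}$.

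We prove that half by one drift computation. Take an average of the ranked particle locations with approximately harmonic weights. Synchronizations push this average forward in proportion to the width of the front half of the configuration. Independent jumps push it, by Jensen's inequality, at least as fast as they would push an exponential profile of that width. So, up to an error which vanishes as $n\to\infty$, every configuration is at least as fast as some exponential profile, and no such profile is slower than $v_{**}$.

\subsection{Previous work and discussion of the proof}

The proof in \cite{BS} is a reduction to the Hammersley--Kingman--Biggins theorem \cite{Ham,King,Big} on the speed of a discrete-time branching random walk (BRW). That theorem is first carried over to continuous time by upper and lower discretizations. The descendants of the leading particle are then coupled with a BRW on a finite time interval, as $n\to\infty$, and monotonicity turns this into a bound on the long-run speed. The proof below needs neither the BRW theorem nor any of these steps. It stays with the $n$-particle system, and uses only textbook facts such as the law of large numbers and Jensen's inequality.

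For related models, two routes to the lower bound are standard. One is comparison with a branching process \cite{DR}. With killing at a barrier, it also gives the finite-$n$ correction predicted by Brunet and Derrida \cite{BD}; see \cite{BG} and, recently, \cite{DS}. The other route, which goes back to \cite{Bra}, combines a hydrodynamic limit with the long-time behavior of the Kolmogorov--Petrovskii--Piskunov equation. It is used in \cite{GJM} for the Brownian version of the present model, and is extended in \cite{GS}. For the present model, paper \cite{JS} constructs traveling waves for general jump sizes from BRW martingales, and paper \cite{BGGT} treats the finite-$n$ correction for $Z\equiv1$ by a perturbation computation.

The closest earlier idea that we know of is the variational method of Benguria and Depassier \cite{BD1,BD2} for deterministic reaction--diffusion fronts. They integrate the wave equation against a trial function of the profile's value, and eliminate the unknown profile by an elementary inequality. Our rank weights play the role of that trial function. Reading the speed from the drift of the center of mass, which is the case of equal weights, is done in \cite{GJM,BS}. Ratios of translates of a profile are a familiar tool for lattice traveling waves (cf.\ \cite{CG}). The contribution of this paper is the lower bound on the drift, valid in every state of the finite random system, in Section~\ref{sec-lower}.

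The remaining ingredients are known, and are proved here for completeness. The regeneration and monotonicity arguments follow \cite{BS,GJM}. The upper bound is the usual exponential first-moment estimate (cf.\ \cite{King,Big}), written as a drift inequality.

\subsection{Outline of the rest of the paper}

Section~\ref{sec-process} sets up the process and its speed, and Section~\ref{sec-monotone} shows that the speed is monotone in $n$. The results are stated in Section~\ref{sec-results} and discussed in Section~\ref{sec-discussion}. Their proofs occupy Sections~\ref{sec-lower} and~\ref{sec-main}.

\section{Basic notation and system process definition}
\label{sec-process}

We write $y\wedge z=\min\{y,z\}$. A state is the vector $X=(X_1,\ldots,X_n)$ of particle locations, listed so that $X_1\ge\cdots\ge X_n$. The index of a particle in this list is its \emph{rank}. Give each rank $i$ two Poisson clocks, with all clocks and random draws independent.
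\begin{itemize}
\item[(J)] At rate $\lambda$, add a copy of $Z$ to $X_i$ and sort the vector again.
\item[(S)] At rate $1$, draw $\xi$ uniformly from $(0,1)$ and put $j=1+\lceil(n-1)\xi\rceil$. If $j>i$, move the particle of rank $j$ to location $X_i$. This replaces $X_k$ by $X_{k-1}$ for $i<k\le j$, and changes no other coordinate.
\end{itemize}
Each pair $i<j$ synchronizes at rate $1/(n-1)$, as the model requires. No coordinate $X_k(t)$ ever decreases.

There is a finite constant $v_n\ge0$ such that, for any fixed initial state and any $k$,
\begin{equation}
\label{eq-speed}
X_k(t)/t\to v_n \quad\mbox{a.s. and in $L_1$}, \qquad t\to\infty.
\end{equation}
To see this, let $Y(t)$ be the total size of all independent jumps up to time $t$. It is a compound Poisson process with finite mean, and its increments dominate those of $X_1(t)$. Call an integer time $s$ \emph{good} if the clocks ring exactly $n-1$ times in $(s-1,s]$, each time producing move (S) with $(i,j)=(1,n)$. Integer times are good independently, with the same positive probability, and at a good time all particles share one location. The cycles between good times therefore have i.i.d.\ (duration, advance) pairs, whose law does not depend on the initial state. The duration is geometric, and the advance has finite mean by Wald's identity for $Y$. The strong law of large numbers and monotonicity of $X_k(\cdot)$ give a.s.\ convergence. The bound $X_n(0)\le X_k(t)\le X_1(0)+Y(t)$ supplies uniform integrability.

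The constant $v_n$ is the \emph{steady-state speed} of \cite{BS}. By the ergodic theorem, it is also the mean advance of any $X_k$ per unit time when the centered configuration is stationary.

For a function $F$ of the state, the \emph{drift} $LF(X)$ is the sum, over all clocks, of the clock's rate times the expected increment of $F$ when it rings in state $X$.

\begin{lem}
\label{lem-drift}
Let $F$ be continuous and non-decreasing in each coordinate, with $X_n\le F(X)\le X_1$. Then
$$
\inf_X LF(X)\le v_n\le\sup_X LF(X).
$$
\end{lem}

\begin{proof}
Start all particles at $0$. Then $F(X(t))$ is the sum of its jumps, which are non-negative, so $\E F(X(t))=\int_0^t\E\, LF(X(s))\,ds$. Divide by $t$ and use \eqref{eq-speed}.
\end{proof}

\section{Monotonicity in the number of particles}
\label{sec-monotone}

Start an $n$-particle system $X$ and an $(n+1)$-particle system $X'$ with all particles at $0$. Let ranks $1,\ldots,n$ use the same clocks and the same draws of $Z$ and $\xi$ in both systems. Then the inequalities $X_k\le X'_k$, $k\le n$, hold at all times.

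Indeed, a common move (J) preserves them before sorting, and hence after sorting. In a common move (S) the selected ranks satisfy $j\le j'$. For $i<k\le j$, both $X_k$ and $X'_k$ are replaced by their predecessors. For all other $k$, the coordinate $X_k$ is unchanged and $X'_k$ does not decrease. Finally, the clocks of rank $n+1$ can only increase $X'$. By \eqref{eq-speed},
\begin{equation}
\label{eq-monotone}
v_n\le v_{n+1},\qquad n\ge1.
\end{equation}

\section{The critical speed $v_{**}$ and the limit of steady-state speeds}
\label{sec-results}

Define
$$
v(\zeta)\doteq\frac{1+\lambda\,\E(e^{\zeta Z}-1)}{\zeta}\in(0,\infty],
\qquad
v_{**}\doteq\inf_{\zeta>0}v(\zeta).
$$
If $Z$ has no finite exponential moment, this gives $v_{**}=\infty$, in agreement with the convention of \cite{BS}.

\begin{thm}[Baryshnikov and Stolyar]
\label{thm-main}
For every $n\ge1$, $v_n\le v_{n+1}\le v_{**}$. Moreover, $v_n\to v_{**}$ as $n\to\infty$, whether $v_{**}$ is finite or infinite.
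\end{thm}

Theorem~\ref{thm-main} is proved in Section~\ref{sec-main}. The convergence comes from the following estimate, proved in Section~\ref{sec-lower}. For $a>0$, let $v^a(\zeta)$ and $v^a_{**}$ be defined like $v(\zeta)$ and $v_{**}$, with $Z\wedge a$ in place of $Z$.

\begin{prop}
\label{prop-lower}
For all $n\ge2$ and $a>0$,
$$
v_n\ge\frac{v^a_{**}\log(n/2)-a}{2+\log n}.
$$
\end{prop}

\section{Discussion}
\label{sec-discussion}

The remarks in this section are not used in the proofs.

\emph{Rate of convergence.} If $Z\le a$, the two results give $0\le v_{**}-v_n\le(3v_{**}+a)/\log n$. The order expected from \cite{BD,BG} is $(\log n)^{-2}$, which we do not prove.

\emph{The BRW speed as a consequence.} The BRW used in \cite{BS} starts from one particle at $0$, and its particles make moves (J) and split in two at rate $1$. A split is move (S) with $j=\infty$, if unborn particles are placed at $-\infty$. Once the BRW has $n$ particles, the coupling of Section~\ref{sec-monotone} keeps it ahead of an $n$-particle system started from $0$ at that moment. Its leading particle $D(t)$ thus satisfies $\liminf_t D(t)/t\ge\sup_n v_n=v_{**}$ a.s. So the lower bound which \cite{BS} imports from \cite{Big} follows from the present argument.

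\emph{Sampling convention.} If a particle may also sample itself, the rate per pair is $1/n$. The proofs are the same, with $j=\lceil n\xi\rceil$ in (S) and denominator $n$ in \eqref{eq-drift}.

\section{Proof of Proposition~\ref{prop-lower}}
\label{sec-lower}

Let $m=\lceil n/2\rceil$, and define the weights
$$
w(0)=1,\qquad
w(k)=\frac1k+\frac1{n-k}=\frac{n}{k(n-k)}\quad(1\le k<m),\qquad
w(k)=0\quad(k\ge m).
$$
Their sum $W$ is at most $1+\sum_{k=1}^{n-1}1/k\le2+\log n$. We bound from below the drift of
$$
\Phi(X)\doteq\sum_{k=0}^{m-1}w(k)X_{k+1}
$$
in an arbitrary fixed state $X$.

Let $N_x$ be the number of particles in $(x,\infty)$. A jump from $y$ to $y'$ increases $N_x$ by one for $x\in[y,y')$, and leaves it unchanged elsewhere. Since $X_{k+1}>x$ if and only if $N_x\ge k+1$, this jump advances $X_{k+1}$ by the length of $\{x\in[y,y'):N_x=k\}$. It therefore increases $\Phi$ by $\int_y^{y'}w(N_x)\,dx$. Adding up the rates of all jumps across each point $x$, we obtain
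\begin{equation}
\label{eq-drift}
L\Phi(X)=\int_\R w(N_x)\frac{N_x(n-N_x)}{n-1}\,dx
+\lambda\,\E\int_\R w(N_x)(N_{x-Z}-N_x)\,dx.
\end{equation}
Both integrands are non-negative. Put
$$
I=[X_m,X_1+a],\qquad \ell=X_1-X_m+a,\qquad h=\log(m+1),\qquad \zeta=h/\ell.
$$

\emph{Synchronization jumps.} For $X_m\le x<X_1$ we have $1\le N_x<m$, so the first integrand in \eqref{eq-drift} is at least $1$. Hence the first integral is at least $\ell-a$.

\emph{Independent jumps.} Let $U_x=1+(N_x\wedge m)$. For $0<z\le a$,
\begin{equation}
\label{eq-ratio}
w(N_x)(N_{x-z}-N_x)\ge\frac{U_{x-z}}{U_x}-1.
\end{equation}
Indeed, both sides vanish if $N_x\ge m$. Otherwise $w(N_x)\ge1/U_x$ and $N_{x-z}-N_x\ge U_{x-z}-U_x\ge0$.

The function $\log U_x$ equals $h$ for $x<X_m$ and $0$ for $x\ge X_1$. The following integral thus telescopes:
$$
\int_I\log\frac{U_{x-z}}{U_x}\,dx
=\int_{X_m-z}^{X_m}\log U_x\,dx-\int_{X_1+a-z}^{X_1+a}\log U_x\,dx=zh.
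$$
In other words, the geometric mean of $U_{x-z}/U_x$ over $I$ is $e^{\zeta z}$. By Jensen's inequality the arithmetic mean is at least as large, and so \eqref{eq-ratio} gives
\begin{equation}
\label{eq-jensen}
\int_\R w(N_x)(N_{x-z}-N_x)\,dx\ge\ell\,(e^{\zeta z}-1).
\end{equation}

\emph{Conclusion.} Since $N_{x-Z}\ge N_{x-(Z\wedge a)}$, we may use \eqref{eq-jensen} with $z=Z\wedge a$ in \eqref{eq-drift}. This yields
$$
L\Phi(X)\ge\ell-a+\lambda\ell\,\E\big(e^{\zeta(Z\wedge a)}-1\big)
=h\,v^a(\zeta)-a\ge v^a_{**}\log(n/2)-a.
$$
The last expression does not depend on $X$. Lemma~\ref{lem-drift}, applied to $F=\Phi/W$, shows that it is at most $Wv_n\le(2+\log n)v_n$. \qed

\section{Proof of Theorem~\ref{thm-main}}
\label{sec-main}

By \eqref{eq-monotone}, $v_n$ is non-decreasing. Denote its limit by $c\in[0,\infty]$.

\emph{Upper bound.} Fix $\zeta>0$ with $v(\zeta)<\infty$, and let $S=\sum_i e^{\zeta X_i}$. At rank $i$, move (J) adds $e^{\zeta X_i}(e^{\zeta Z}-1)$ to $S$, and move (S) adds at most $e^{\zeta X_i}$. Hence $LS\le\zeta v(\zeta)S$. By concavity of the logarithm, $F=\zeta^{-1}\log(S/n)$ satisfies $LF\le LS/(\zeta S)\le v(\zeta)$. Lemma~\ref{lem-drift} gives $v_n\le v(\zeta)$, and so $v_n\le v_{**}$.

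\emph{Lower bound.} We need $c\ge v_{**}$, and may assume $c<\infty$. Letting $n\to\infty$ in Proposition~\ref{prop-lower} gives $c\ge v^a_{**}$ for every $a>0$. The function $v^a(\zeta)$ is continuous in $\zeta$, tends to infinity as $\zeta\downarrow0$ and as $\zeta\uparrow\infty$, and is non-decreasing in $a$. The sets $\{\zeta>0:v^a(\zeta)\le c\}$ are therefore non-empty, compact and nested, so they have a common point $\zeta$. By monotone convergence,
$$
v_{**}\le v(\zeta)=\lim_{a\to\infty}v^a(\zeta)\le c.
$$
This completes the proof. \qed

\end{document}
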